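# The large deviation principle fails in every non-tracial quantum Gibbs state in dimension $d\ge2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Gibbs state of a quantum spin chain, the spatial average of every local observable satisfies a large deviation principle. We show that this is false in every higher dimension. Let $\omega$ be a KMS state of a translation-invariant finite-range interaction on $\mathbb Z^d$, $d\ge2$, at any positive temperature, or an i.i.d. product state. Then all local observables satisfy a large deviation principle in $\omega$ if and only if $\omega$ is the tracial state. We also show that Rényi divergence rates and the Chernoff exponent between finite-volume Gibbs states need not exist.

## 1. The problem and the results

Each site of $\mathbb Z^d$ carries a spin $\mathbb C^q$, $q\geq2$. Write $\gamma_x$ for the translations, $\tau$ for the tracial state, and $\Lambda_L=\{0,\dots,L-1\}^d$. For a state $\omega$ and a self-adjoint $A$ of finite support, put
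$$K_L=\sum_{x\in\Lambda_L}\gamma_x(A),\qquad \mu_L(E)=\omega\big(\mathbf 1[L^{-d}K_L\in E]\big).$$
The *large deviation principle* (LDP) holds if there is a lower semicontinuous $\mathcal I:\mathbb R\to[0,\infty]$ such that, for all closed $E$ and open $O$,
$$\limsup_{L} L^{-d}\log\mu_L(E)\le-\inf_E \mathcal I,\qquad \liminf_{L} L^{-d}\log\mu_L(O)\ge-\inf_O \mathcal I .$$

Regard $A$ as supported on a cube. Then $K_L$ is the Hamiltonian of a translation-invariant finite-range interaction on a cube of side $L+\mathrm{const}$. Our counterexamples therefore also cover the formulation in terms of interactions.

For classical Gibbs states the LDP holds for all local observables. The problem is whether this remains true for quantum spins.

### Previously known results

- Netočný and Redig [NR] proved the LDP for one-site observables at high temperature. De Roeck, Maes, Netočný and Schütz [DMNS] added certain low-temperature states.
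- Lenci and Rey-Bellet [LR] proved that $\lim L^{-d}\log\omega(e^{tK_L})$ exists for general $A$ at high temperature and small $|t|$, and for all $t$ if $d=1$. Hiai, Mosonyi and Ogawa [HMO] extended the one-dimensional results and studied the Chernoff bound.
- Ogata [Og] proved the full LDP for all local observables in KMS states of finite-range spin chains.
- Ogata and Rey-Bellet [OR] proved the LDP in any dimension for the tracial state, for conserved quantities in finite-volume Gibbs states, and for classical observables in asymptotically decoupled states.

The general higher-dimensional case is described as open in [Og, OR]. To my knowledge it was open even for product states.

Recently Pettinari [Pe] and Wesle [We] disproved the weak Gibbs conjecture. They found models in which the infinite-volume and finite-volume Gibbs states give exponentially different probabilities to the same event. This compares two sequences of measures, and does not exclude an LDP for either one.

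### New results

**Theorem 1.** *Let $d\ge2$. Let $\omega\ne\tau$ be a $\beta$-KMS state, $0<\beta<\infty$, of a translation-invariant finite-range interaction, or a product state $\rho^{\otimes\mathbb Z^d}$. There is $c>0$ with the following property. For all $\delta\in(0,\frac14]$ and $\varepsilon>0$ there is a local self-adjoint $A$ such that $\|K_L\|\le(1+\delta)L^d$ for large $L$, and*
$$\limsup_{L\not\equiv1 \bmod 4}L^{-d}\log\mu_L([u,\infty))\le-cu\qquad\text{for all }u\ge\delta,\tag{1}$$
$$\limsup_{L\equiv1\bmod 4}L^{-d}\log\mu_L([1-\delta,\infty))\ge-\varepsilon .\tag{2}$$

**Corollary 2.** *For $d\geq 2$, the trace is the only state in these two classes in which all local observables satisfy the LDP. For every other such state there is a local $A$ for which the LDP fails and $L^{-d}\log\omega(e^{tK_L})$ has no limit for an interval of $t$.*

*Proof.* The tracial case is in [OR, §4.2]. Otherwise take $\delta=\frac14$ and $\varepsilon<c/8$. An LDP would give the contradiction
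$$-\varepsilon\le-\inf_{[3/4,\infty)}\mathcal I\le-\inf_{(1/2,\infty)}\mathcal I\le-c/2 .$$
Now let $4\varepsilon<t\le c/2$. By (1), the lower limit of $L^{-d}\log\omega(e^{tK_L})$ is at most $\max(t/2,\,5t/4-c/2)=t/2$. By (2), the upper limit is at least $3t/4-\varepsilon>t/2$. ∎

For density matrices define the Rényi divergence and the optimal discrimination error by
$$D_\alpha(\rho\|\sigma)=\frac{\log\operatorname{Tr}\rho^\alpha\sigma^{1-\alpha}}{\alpha-1},\qquad \operatorname{err}(\rho,\sigma)=\min_{0\le\Theta\le1}\big(\operatorname{Tr}\rho\Theta+\operatorname{Tr}\sigma(1-\Theta)\big).$$

**Theorem 3.** *Let $d\ge2$. Below, $\sigma_L$ is the Gibbs state, with free boundary conditions, of a translation-invariant finite-range interaction on a cube of side $L+\mathrm{const}$. The state $\rho_L$ is the tensor power of a faithful one-site state $\rho$ on that cube.*

*(a) For every faithful $\rho\neq\mathbf 1/q$ and every $\alpha\in(0,\infty)\setminus\{1\}$, there is an interaction for which $L^{-d}D_\alpha(\rho_L\|\sigma_L)$ has no limit.*

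*(b) For $q=4(d+3)$ there are a state $\rho$ and an interaction for which $L^{-d}\log\operatorname{err}(\rho_L,\sigma_L)$ has no limit. In the states $\sigma_L$, the LDP fails for a one-site observable.*

### Method and credit

Our use of concentration is in the spirit of the approach of De Palma and Pastorello [DP] to the equivalence of ensembles. They expand $e^H$ into words in the local terms and obtain concentration bounds that need no translation invariance. They then play concentration against an entropy cost: conditioning on an event that is not too unlikely, such as an energy shell, cannot change local statistics.

We make a similar comparison for a different event, the appearance of a sparse periodic grid of markers. The markers cost a surface term per block, while atypical behaviour inside a block costs a volume term. So the spins inside the blocks remain typical. Our observable uses the grid to turn typical blocks into atypical ones at a bounded cost per block. A conservation law forbids this unless the side of the box lies in one residue class.

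The bounded cost comes from a lower bound on the word expansion, using Bouch's idea [Bo] of lattice trees that can be grown in factorially many ways. That idea also underlies [Pe, We]. Our moves resemble those of kinetically constrained models. Making a translation-invariant system detect its own size is familiar from [GI], and the markers are a standard kind of non-overlapping pattern.

## 2. Two properties of a state

The construction uses only the following properties of $\omega$.

**(F) Finite energy.** There are orthonormal vectors $|0\rangle,|1\rangle\in\mathbb C^q$ and $C_F<\infty$ such that $\omega(|f\rangle\langle f|)\ge e^{-C_F|\Lambda|}$ for all finite $\Lambda$ and all $f\in\{0,1\}^\Lambda$.

**(C) Concentration.** There is $\kappa>0$ such that for every large $k$ there is a projection $B$ on $\Lambda_k$ with $\tau(B)\ge\frac12$ and
$$\omega\Big(\prod_{x\in I}\gamma_x(B)\Big)\le e^{-\kappa k^d|I|}$$
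whenever $I$ is finite and the cubes $x+\Lambda_k$, $x\in I$, are disjoint.

Sections 3–5 prove the conclusion of Theorem 1, with $c=4^{-d}\kappa/8$, for every state satisfying (F) and (C). Section 6 verifies both properties for the states in Theorem 1.

## 3. The observable

### Cells

A *letter* $a=(\lambda,a_1a_2)$ consists of a *label* $\lambda\in\{w_0,w_1,p_0,\dots,p_d\}$ and two bits. Let $\Sigma$ be the set of the $4(d+3)$ letters. We abbreviate $\gamma_x(Y)$ to $Y^x$.

A *cell code of side $\ell$* is a family of operators $E_{ab}$ ($a,b\in\Sigma$) and $G$, supported on $\Lambda_\ell$, with the following properties. Here $E_a=E_{aa}$ and $F=\sum_aE_a$.

1. $E_{ab}^*=E_{ba}$ and $E_{ab}E_{a'b'}=\delta_{ba'}E_{ab'}$.
2. $G\le F$ is a projection commuting with every $E_{ab}$.
3. $FF^x=0$ for $0<|x|_\infty<\ell$.

The simplest example has $\ell=1$, site space $\mathbb C^\Sigma$, $E_{ab}=|a\rangle\langle b|$ and $G=1$.

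Code operators at distinct positions commute: either their supports are disjoint, or both products vanish.

### Moves

A cell at $x$ with label $\lambda$ looks for its *parent* at $x+\ell v(\lambda)$, as follows.

| label $\lambda$ | direction $v(\lambda)$ | allowed parent labels $\mathcal P(\lambda)$ |
|---|---|---|
| $w_0$ | $e_1$ | $w_1$ |
| $w_1$ | $e_1$ | $w_0$ |
| $p_0$ | $e_1$ | $w_1$ |
| $p_i$, $1\le i\le d$ | $-e_i$ | $p_0,\dots,p_d$ |

Let $S_{\lambda,j}$ be the sum of the $E_{ab}$ over all $a,b$ that have label $\lambda$ and differ exactly in bit $j$. Define
$$V_\lambda=\sum_{\lambda'\in\mathcal P(\lambda)}\Big(S_{\lambda,1}E_{(\lambda',00)}^{\ell v(\lambda)}+S_{\lambda,2}E_{(\lambda',11)}^{\ell v(\lambda)}\Big),\qquad S=S_{w_0,1}+S_{w_0,2}.$$
Thus $V_\lambda$ makes *conditional moves*: it flips the first bit if the parent has bits $00$, and the second bit if the parent has bits $11$. The operator $S$ makes *free moves*: it flips either bit of a $w_0$-cell.

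For $0<\eta\le\frac1{12}$ put
$$A_0=G\sum_{i=0}^dE_{(p_i,11)}+\eta\Big(\sum_{\lambda\ne p_0}V_\lambda+\big(V_{p_0}-V_{p_0}^{e_1}\big)+\big(S-S^{-e_1}\big)\Big),\qquad X_L=\sum_{x\in\Lambda_L}A_0^x .$$
The operator $A_0$ is local and self-adjoint. The two differences telescope. Hence $X_L$ contains exactly the following moves, at positions with $0\le x_2,\dots,x_d<L$:

- conditional moves for labels other than $p_0$, with coefficient $\eta$ for $0\le x_1<L$;
- conditional moves for $p_0$, with coefficient $\eta$ at $x_1=0$ and $-\eta$ at $x_1=L$;
- free moves for $w_0$, with coefficient $\eta$ at $x_1=L-1$ and $-\eta$ at $x_1=-1$.

### Sectors

All positions involved in $X_L$ lie in $\Delta_L=\{-\ell,\dots,L+\ell\}^d$. Call $I\subset\Delta_L$ a *packing* if the cubes $x+\Lambda_\ell$, $x\in I$, are disjoint. Put
$$N=(\lfloor L/\ell\rfloor+3)^d .$$
The set $\Delta_L$ is covered by $N$ cubes of side $\ell$, each containing at most one point of a given packing. So packings have at most $N$ points, and there are at most $(1+\ell^d)^N$ packings. Also $\ell^dN\ge L^d$, and $\ell^dN/L^d\to1$ as $L\to\infty$.

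The projections $F^x,G^x$, $x\in\Delta_L$, commute with each other and with $X_L$. Call their joint eigenspaces *sectors*. In a sector, the *cells* are the positions with $F^x=1$, and they form a packing $I$. A cell is *good* if $G^x=1$, and *bad* otherwise.

By property 1, a sector is isomorphic to $(\mathbb C^\Sigma)^{\otimes I}$ tensored with a multiplicity space. On it, $X_L$ is the identity on the multiplicity space tensored with a real symmetric matrix indexed by the *configurations* $\xi\in\Sigma^I$.

This matrix preserves labels. Its diagonal entry counts the good cells in $\Lambda_L$ with a $p$-label and bits $11$. Each cell has at most three available moves, so the off-diagonal part has norm at most $3\eta N$. In particular
$$\|X_L\|\le(1+3\eta)N.\tag{3}$$

## 4. Dependence on the side of the box

### A conservation law

Let $Q_j=G\sum_{a:\,a_j=1}E_a$ for $j=1,2$.

**Lemma 4.** *If $L\not\equiv1\pmod{2\ell}$, then for every $n>0$,*
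$$\mathbf 1[X_L\ge n+3\eta N]\ \le\ \sum_{j=1,2}\ \sum_{\substack{I\text{ packing}\\ |I|\ge n/2}}\ \prod_{x\in I}Q_j^x .$$

*Proof.* Fix a sector. Join two configurations if they differ by one of the listed moves, whatever its sign. Fix a connected component of this graph. Labels are constant on it. Call a cell *mobile* if neither of its bits is constant on the component.

Suppose a mobile cell has no free moves. Then the component contains a conditional flip of each of its two bits. So its parent is present, has an allowed label, and takes both values $00$ and $11$. In particular the parent is mobile.

Suppose some cell with a $p$-label is mobile, and follow its parents. While the label is $p_i$ with $i\ge1$, the coordinate sum decreases and the parent has a $p$-label. We therefore reach a mobile cell $z$ with label $p_0$. It has moves, so $z_1\in\{0,L\}$.

The next ancestors are $z+i\ell e_1$, $i=1,2,\dots$, with label $w_1$ for odd $i$ and $w_0$ for even $i$. There are finitely many cells, so this chain reaches a cell with free moves. Hence $z_1+i\ell\in\{-1,L-1\}$ for some even $i>0$. This forces $z_1=0$ and $L=i\ell+1$, contrary to the hypothesis. So no cell with a $p$-label is mobile.

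The matrix $X_L$ is block diagonal with respect to the components. Suppose a block has an eigenvalue at least $n+3\eta N$. Then one of its diagonal entries is at least $n$. In that configuration, at least $n$ good cells have a $p$-label and bits $11$. Each of them has a bit that equals $1$ throughout the component.

Thus, for some $j$ and some packing $I$ with $|I|\ge n/2$, the block lies in the range of $\prod_{x\in I}Q_j^x$. These products and the block projections are all diagonal in the configurations, so the inequality follows. ∎

### Trees with many orderings

For a finite rooted tree $T$, let $h(T)$ be the product over all vertices of the number of descendants, counting the vertex itself. The hook formula [Kn] says that exactly $|T|!/h(T)$ orderings of the vertices put every parent before its children.

**Lemma 5.** *Let $d\ge2$. Every box $T\subset\Lambda_m$ containing $0$ has a spanning tree rooted at $0$ such that the parent of each $y\ne0$ is some $y-e_i$, and $\log h(T)\le4d^2m^d$.*

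*Proof.* Let $\operatorname{val}$ be the 2-adic valuation, with $\operatorname{val}(0)=\infty$. Give $y\ne0$ the parent $y-e_i$, where $i$ is the first index minimizing $\operatorname{val}(y_i)$. Then $y_i>0$, so the parent lies in $T$.

Call $\max_i\operatorname{val}(y_i)$ the *level* of $y$. Since $d\ge2$, some coordinate attaining this maximum is unchanged on passing to the parent. So the level does not decrease along the path to the root.

Let $y$ have finite level $r$. The path from a descendant to $y$ then contains no point with a coordinate divisible by $2^{r+1}$. Hence $y$ has at most $2^{(r+1)d}$ descendants.

At most $d\,2^{-r}m^d$ points have level $r$, and at most $d\,m^{d-1}$ have infinite level. Therefore
$$\log h(T)\le d^2m^d\log2\sum_{r\ge0}(r+1)2^{-r}+d^2m^{d-1}\log m\le4d^2m^d.\qquad∎$$

### Boxes in which the conservation law is broken

Let $L=\ell m+1$ with $m\ge2$ even. Consider the sectors in which all $N$ points of the *grid* $\Delta_L\cap\ell\mathbb Z^d$ are cells. By property 3, they contain no other cells.

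Let $T=\{y\in\Lambda_m:y_2\ge1\}$. Give it the tree of Lemma 5, translated so that its root is $e_2$. Define a configuration $\xi_0$ with all bits zero and the following labels:

- for $y\in T\setminus\{e_2\}$, the cell $\ell y$ has label $p_i$, where $y-e_i$ is the parent of $y$;
- the cell $\ell e_2$ has label $p_2$, and the cell $0$ has label $p_0$;
- the cells $i\ell e_1$, $i=2,4,\dots,m$, have label $w_0$;
- all other cells have label $w_1$.

**Lemma 6.** *There is $C_0\ge6$, depending only on $d$ and $\eta$, such that in each of these sectors*
$$\langle\xi_0|e^{tX_L}|\xi_0\rangle\ge e^{tg-C_0N}\qquad(t\ge6),$$
*where $g$ is the number of good cells in $\ell T$.*

*Proof.* With these labels no move has a negative coefficient. So the matrix of $X_L$, restricted to these labels, has nonnegative entries, and we may discard terms from its exponential series. Starting from $\xi_0$, perform three stages.

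1. Flip the first bit of each cell of $\ell T$, children before parents.
2. Flip the first bits of the cells $i\ell e_1$ in the order $i=0,\dots,m$. Then flip their second bits in the order $i=m,\dots,0$.
3. Flip the second bit of each cell of $\ell T$, parents before children.

The two flips at $m\ell e_1=(L-1)e_1$ are free moves. Every other first bit is flipped while the parent has bits $00$, and every other second bit while the parent has bits $11$. So all these moves are allowed. The final configuration $\xi_1$ has diagonal entry at least $g$.

Stages 1 and 3 can each be performed in $|T|!/h(T)$ orders. Using one factor $e^{X_L}$ per stage gives
$$\langle\xi_1|e^{3X_L}|\xi_0\rangle\ge\Big(\frac{\eta^{|T|}}{h(T)}\Big)^2\frac{\eta^{2m+2}}{(2m+2)!}\ge e^{-CN},$$
with $C=C(d,\eta)$. Here we used Lemma 5 and $N\ge m^d\ge m^2$. Finally,
$$\langle\xi_0|e^{tX_L}|\xi_0\rangle\ge\langle\xi_1|e^{3X_L}|\xi_0\rangle^2\,\langle\xi_1|e^{(t-6)X_L}|\xi_1\rangle\ge e^{-2CN+(t-6)g}.$$
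Since $g\le N$, we may take $C_0=2C+6$. ∎

It is essential that $C_0$ does not depend on $\ell$.

## 5. Proof of Theorem 1 from (F) and (C)

Fix $\delta$ and $\varepsilon$. Put $\eta=\delta/8$, $c=4^{-d}\kappa/8$ and $\ell=4k$. The integer $k\ge|\Sigma|$ will be large, and independent of $L$.

### Step 1. A marker that cannot overlap its translates

Let
$$\Gamma=\{x\in\Lambda_\ell:\ x_1\le2d-1\ \text{ or }\ x_2\in\{0,\ell-1\}\}.$$
Define $f:\Gamma\to\{0,1\}$ as follows. Set $f(x)=0$ if $x_1\in\{0,1\}$, or if $x_1=2i-1$ and $x_i=0$ for some $2\le i\le d$. Otherwise set $f(x)=1$.

We claim that for $0<|v|_\infty<\ell$ there is $x\in\Gamma\cap(\Gamma+v)$ with $f(x)\ne f(x-v)$. The claim is symmetric under $v\mapsto-v$, so assume that the first nonzero coordinate $v_i$ is positive. Choose $x\in\Lambda_\ell\cap(\Lambda_\ell+v)$ as follows.

- If $i\ge2$, take $x_1=2i-1$ and $x_i=v_i$.
- If $i=1$, take $x_2\in\{0,\ell-1\}$. Take $x_1=v_1$ if $v_1$ is even or equals $\ell-1$, and $x_1=v_1+1$ otherwise.

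In both cases $x$ and $x-v$ lie in $\Gamma$, with $f(x)=1$ and $f(x-v)=0$.

### Step 2. The cell code

The *data cubes* $D_j=(jk,k,\dots,k)+\Lambda_k$, $j=1,2$, are disjoint subsets of $\Lambda_\ell\setminus\Gamma$. Choose a *register* of $|\Sigma|$ further sites of $\Lambda_\ell$. Represent the letters on it by distinct binary strings $|a\rangle$.

Let $B$ be the projection in (C). Since $\tau(B)\ge\frac12$, there is a self-adjoint unitary $U$ on $\Lambda_k$ with $U(1-B)U\le B$. On the marker, the register and the two data cubes, set
$$E_{ab}=|f\rangle\langle f|\otimes|a\rangle\langle b|\otimes U^{a_1+b_1}\otimes U^{a_2+b_2},$$
$$G=|f\rangle\langle f|\otimes\sum_a|a\rangle\langle a|\otimes U^{a_1}(1-B)U^{a_1}\otimes U^{a_2}(1-B)U^{a_2},$$
where the superscripts on $U$ are powers. Properties 1 and 2 follow from $U^2=1$, and property 3 follows from Step 1.

Write $B_j$ for the copy of $B$ on $D_j$. Then
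$$Q_j\le B_j,\qquad E_aG=E_a(1-B_1)(1-B_2)\quad\text{if }a_1=a_2=0.\tag{4}$$

To rule out destructive interference, we introduce a phase $\theta\in[0,2\pi]$. With $|a|=a_1+a_2$, the operators $e^{-i\theta(|a|-|b|)}E_{ab}$ and $G$ form another cell code, with the same $E_a$ and $Q_j$. Let $A_0(\theta)$ and $X_L(\theta)$ be the corresponding observables. Then
$$X_L(\theta)=e^{-i\theta M}X_Le^{i\theta M},\qquad M=\sum_{x\in\Delta_L}\sum_a|a|\,E_a^x .$$
We take $A=\ell^dA_0(\theta)$, with $\theta$ chosen in Step 6. By (3), $\|K_L\|\le(1+\delta)L^d$ for large $L$.

### Step 3. The upper bound, for every $\theta$

Let $u\ge\delta$ and $L\not\equiv1\pmod4$. Then $L\not\equiv1\pmod{2\ell}$. For large $L$,
$$uL^d/\ell^d\ge\tfrac78uN\ge uN/2+3\eta N .$$
Lemma 4 with $n=uN/2$, together with (4) and (C), gives
$$\mu_L([u,\infty))\le2(1+\ell^d)^Ne^{-\kappa k^duN/4}.$$
So the left side of (1) is at most $\ell^{-d}\log(1+\ell^d)-2cu$. For large $k$ the first term is at most $c\delta\le cu$. This proves (1).

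### Step 4. Conditioning on the grid leaves the data typical

From now on $L=\ell m+1$ with $m$ even and large. In particular $L\equiv1\pmod 4$. Let
$$P_0=\prod_{x\in\text{grid}}E^x_{\xi_0(x)} .$$
This projection prescribes a binary string on at most $(2d+3)\ell^{d-1}N$ sites. By (F),
$$\omega(P_0)\ge e^{-C_1\ell^{d-1}N},\qquad C_1=(2d+3)C_F .$$

Let $P_1$ be the product of $P_0$ and the projection onto "fewer than $\eta N$ cells are bad". By (4), on the range of $P_0$ a cell is bad only if $B_1$ or $B_2$ holds there. These projections commute with each other and with $P_0$. A union bound and (C) give
$$\omega(P_0-P_1)\le3^Ne^{-\kappa k^d\eta N}.$$
Take $k$ so large that $\kappa\eta k^d\ge C_1\ell^{d-1}+\log6$. Then
$$\omega(P_1)\ge\tfrac12e^{-C_1\ell^{d-1}N}.\tag{5}$$

### Step 5. Large values of $X_L$ have bounded cost per cell

Let $\Theta=\mathbf 1[X_L\ge(1-3\eta)N]$. Consider a grid sector with fewer than $\eta N$ bad cells. Since $|T|/N\to1$, we have $g\ge(1-2\eta)N$ for large $m$. Lemma 6 and (3) give
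$$e^{t(1-2\eta)N-C_0N}\le e^{t(1-3\eta)N}+\langle\xi_0|\Theta|\xi_0\rangle\,e^{t(1+3\eta)N}.$$
For $t=(C_0+1)/\eta$, the left side is $e^N\ge2$ times the first term on the right. Hence $\langle\xi_0|\Theta|\xi_0\rangle\ge e^{-C_2N}$, where $C_2=6(C_0+1)$.

The operator $\Theta$ preserves sectors and acts trivially on the multiplicity spaces. Therefore
$$P_1\Theta P_1\ge e^{-C_2N}P_1.\tag{6}$$

### Step 6. Choosing the phase

Let $\Pi$ project onto the grid sectors with fewer than $\eta N$ bad cells, and within them onto the configurations with the labels of $\xi_0$. It commutes with $\Theta$ and $M$, and $\Pi\,\mathbf 1[M=0]=P_1$.

Let $\Omega$ be the GNS vector of $\omega$. The spectrum of $M$ consists of nonnegative integers, so
$$\psi_L(z)=\Theta\,\Pi\,z^M\Omega$$
is a vector-valued polynomial in $z$. For the observable with phase $\theta$,
$$\|\psi_L(e^{i\theta})\|^2\le\omega(e^{-i\theta M}\Theta e^{i\theta M})\le\mu_L([1-\delta,\infty))\le1.\tag{7}$$
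On the other hand, (5) and (6) give
$$\|\psi_L(0)\|^2=\omega(P_1\Theta P_1)\ge\tfrac12e^{-(C_1\ell^{d-1}+C_2)N}.$$

Put $\varphi_L(\theta)=-L^{-d}\log\|\psi_L(e^{i\theta})\|^2\ge0$. Apply Jensen's formula to the scalar polynomial $\langle\psi_L(0),\psi_L(z)\rangle/\|\psi_L(0)\|$, whose modulus is at most $\|\psi_L(z)\|$. This gives
$$\int_0^{2\pi}\varphi_L(\theta)\frac{d\theta}{2\pi}\le-L^{-d}\log\|\psi_L(0)\|^2 .$$
By Fatou's lemma along our sequence of $L$,
$$\int_0^{2\pi}\liminf_L\varphi_L(\theta)\frac{d\theta}{2\pi}\le\frac{C_1}{\ell}+\frac{C_2}{\ell^d}.$$
The constants $C_1,C_2$ do not depend on $k$, so the right side is at most $\varepsilon$ for large $k$. Thus some fixed $\theta$ has $\liminf_L\varphi_L(\theta)\le\varepsilon$. By (7), this proves (2). ∎

## 6. Verification of (F) and (C)

### 6.1 Product states

Let $\omega=\rho^{\otimes\mathbb Z^d}$ with $\rho\ne\mathbf 1/q$. In the Fourier transform of an eigenbasis of $\rho$, all diagonal entries of $\rho$ equal $1/q$. This gives (F).

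Choose a traceless one-site observable $Y$ with $\omega(Y)=-2$. Hoeffding's inequality, which is the one-site case of the concentration bounds studied in [DP], gives $\kappa>0$ with
$$\omega\Big(\mathbf 1\Big[\sum_{x\in\Lambda}Y^x\ge-|\Lambda|\Big]\Big)\le e^{-\kappa|\Lambda|}\qquad\text{for all finite }\Lambda .$$
Take $B=\mathbf 1[\sum_{x\in\Lambda_k}Y^x\ge-k^d]$. Chebyshev's inequality gives $\tau(B)\to1$. The displayed bound, applied to a union of disjoint cubes, gives (C).

### 6.2 KMS states: preliminaries

The bound of [DP] for correlated states is a stretched exponential and assumes decay of correlations. We need a true exponential at all temperatures, so we derive one from the KMS condition. The use of a short imaginary time follows [AKL].

Let $\omega\ne\tau$ be $\beta$-KMS for an interaction $\Phi$, with dynamics $\alpha_t$ and Hamiltonians $H_\Lambda=\sum_{Z\subset\Lambda}\Phi(Z)$. Subtracting constants, assume $\tau(\Phi(Z))=0$. We use two standard facts [BR, §5.3 and §6.2].

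**(i)** Let $\mathcal L$ be the generator of the dynamics in the GNS representation, with $\mathcal L\Omega=0$. For local $V$, we have $\mathcal LV\Omega=[H_\Lambda,V]\Omega$ for all large $\Lambda$, and $\|e^{-\beta\mathcal L/2}V\Omega\|^2=\omega(VV^*)$.

**(ii)** The pressure exists and obeys the Gibbs variational principle. Every translation-invariant maximizer in that principle is a $\beta$-KMS state.

We first show that
$$\mathfrak p:=\lim_{k}k^{-d}\log\tau(e^{-\beta H_{\Lambda_k}})>0.\tag{8}$$
Jensen's inequality gives $\mathfrak p\ge0$. If $\mathfrak p=0$, then $\tau$ is a maximizer, hence a KMS state. Since $\tau$ is a faithful trace, the KMS condition gives $\alpha_{i\beta}(Y)=Y$ for every entire element $Y$. Then $z\mapsto\alpha_z(Y)$ is bounded and entire, hence constant. So the dynamics is trivial, and every KMS state is a trace. The trace is unique, so $\omega=\tau$, a contradiction.

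Next, let $J=\sum_{Z\ni0}\|\Phi(Z)\|$, let $b$ be the largest size of a set with $\Phi(Z)\neq0$, and put $s=1/(4Jb)$. Let $H$ be any finite sum of distinct terms $\Phi(Z)$, and let $V$ be supported on $n$ sites. In a nonzero nested commutator, each new term meets the support accumulated so far. Thus
$$\sum_{r\ge0}\frac{s^r}{r!}\|\operatorname{ad}_H^rV\|\le\|V\|\sum_{r\ge0}\frac{(2Js)^r}{r!}\prod_{i=0}^{r-1}(n+ib)=2^{n/b}\|V\|.\tag{9}$$
The bound holds term by term, uniformly in $H$. By (i) and dominated convergence, $V\Omega$ lies in the domain of $e^{s\mathcal L}$, and
$$e^{s\mathcal L}V\Omega=\lim_{\Lambda\uparrow\mathbb Z^d}e^{sH_\Lambda}Ve^{-sH_\Lambda}\Omega.\tag{10}$$

Finally, for a finite family of local operators $V$, let $\nu$ be the sum of the spectral measures of $\mathcal L$ in the vectors $V\Omega$. By (i),
$$\nu(\mathbb R)=\omega\Big(\sum V^*V\Big),\qquad\int e^{-\beta y}\,d\nu(y)=\omega\Big(\sum VV^*\Big).\tag{11}$$

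### 6.3 KMS states satisfy (F)

This is the usual energy–entropy argument. Take $V_i=|f\rangle\langle i|$, where $|i\rangle$ runs over an orthonormal basis of the spins in $\Lambda$. Then $\nu$ is a probability measure.

Let $W$ be the sum of the interaction terms that meet $\Lambda$. The mean of $\nu$ is
$$\omega\Big(\sum_iV_i^*WV_i\Big)-\omega(W)\le2\|W\|\le2J|\Lambda| .$$
By (11) and Jensen's inequality, $q^{|\Lambda|}\omega(|f\rangle\langle f|)\ge e^{-2\beta J|\Lambda|}$. This is (F).

### 6.4 KMS states satisfy (C)

Let $n=q^{k^d}$. Let $\mathcal E_1\le\dots\le\mathcal E_n$ be the eigenvalues of $H_{\Lambda_k}$, with orthonormal eigenvectors $|i\rangle$. Terms with disjoint supports are uncorrelated under $\tau$, so
$$\zeta:=\big(2\tau(H_{\Lambda_k}^2)\big)^{1/2}=O(k^{d/2}).$$
Take $B=\mathbf 1[H_{\Lambda_k}\ge-\zeta]$. Chebyshev's inequality gives $\tau(B)\ge\frac12$.

Choose $r\in\{1,\dots,n\}$ maximizing $re^{-\beta\mathcal E_r}$. Since $\sum_{j\le n}1/j\le1+\log n$,
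$$n\,\tau(e^{-\beta H_{\Lambda_k}})\le(1+\log n)\,re^{-\beta\mathcal E_r}.\tag{12}$$

On one cube, consider the operators $r^{-1/2}|j\rangle\langle i|$ with $j\le r$ and $\mathcal E_i\ge-\zeta$. Let $V$ run over all tensor products of such operators on the disjoint cubes $x+\Lambda_k$, $x\in I$. Then (11) gives
$$\nu(\mathbb R)=\omega\Big(\prod_{x\in I}B^x\Big),\qquad\int e^{-\beta y}d\nu\le(n/r)^{|I|}.\tag{13}$$

We also need a positive exponential moment of $\nu$. Let $W$ be the sum of the interaction terms that meet one of these cubes without being contained in it. The sum $w$ of their norms is at most $C_\Phi k^{d-1}|I|$, where $C_\Phi$ depends only on $\Phi$.

For large $\Lambda$ put $H'=H_\Lambda-W$ and $\Xi(t)=e^{tH_\Lambda}e^{-tH'}$. Then
$$\Xi'(t)=\Xi(t)\,e^{tH'}We^{-tH'},$$
and (9) gives $\|e^{tH'}We^{-tH'}\|\le2w$ for $0\le t\le s$. Grönwall's inequality, applied to $\Xi$ and to $\Xi^{-1}$, gives $\|\Xi(s)^{\pm1}\|\le e^{2sw}$.

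In $H'$ each cube is decoupled from the rest. So $e^{sH'}Ve^{-sH'}$ equals $V$ times a positive number at most $e^{s(\mathcal E_r+\zeta)|I|}$. Put
$$\tilde V=e^{sH_\Lambda}Ve^{-sH_\Lambda}=\Xi(s)\,e^{sH'}Ve^{-sH'}\,\Xi(s)^{-1}.$$
Since $\sum V^*V\le1$, we get $\sum\tilde V^*\tilde V\le e^{8sw}e^{2s(\mathcal E_r+\zeta)|I|}$. By (10),
$$\int e^{2sy}d\nu\le e^{8sw}e^{2s(\mathcal E_r+\zeta)|I|}.\tag{14}$$

Let $\vartheta=2s/(\beta+2s)$, so that $(e^{-\beta y})^\vartheta(e^{2sy})^{1-\vartheta}=1$. Hölder's inequality with (13) and (14), followed by (12), gives
$$\omega\Big(\prod_{x\in I}B^x\Big)\le e^{8sw}\Big(\frac{n\,e^{\beta\zeta}}{re^{-\beta\mathcal E_r}}\Big)^{\vartheta|I|}\le e^{8sw}\Big(\frac{(1+\log n)e^{\beta\zeta}}{\tau(e^{-\beta H_{\Lambda_k}})}\Big)^{\vartheta|I|}.$$
By (8), the right side is at most $\exp\big(-(\vartheta\mathfrak p-o(1))k^d|I|\big)$ as $k\to\infty$, uniformly in $I$. So (C) holds with $\kappa=\vartheta\mathfrak p/2$. This completes the proof of Theorem 1. ∎

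## 7. Proof of Theorem 3

**(a)** Apply Corollary 2 to the product state $\omega_\alpha$ with one-site density $\rho^\alpha/\operatorname{Tr}\rho^\alpha$. It gives $K_L$ and $t$ such that $L^{-d}\log\omega_\alpha(e^{tK_L})$ has no limit.

Let $\sigma_L=e^{tK_L/(1-\alpha)}/Z_L$ on the cube carrying $K_L$, which has $n_L\sim L^d$ sites. Then
$$\operatorname{Tr}\rho_L^\alpha\sigma_L^{1-\alpha}=(\operatorname{Tr}\rho^\alpha)^{n_L}\,Z_L^{\alpha-1}\,\omega_\alpha(e^{tK_L}).$$
The pressure $\lim L^{-d}\log Z_L$ exists, so the claim follows.

**(b)** Use the cell code with $\ell=1$ and $G=1$, and take $\eta=\frac1{12}$. Then $A_0$ is supported on $\{-1,\dots,2\}^d$, and $X_L$ is the corresponding Hamiltonian on the cube $\Delta_L$, which has $N=(L+3)^d$ sites.

Fix $t>4(C_0+3\log q)$ and put $\sigma_L=e^{tX_L}/Z_L$. The matrix $X_L$ has a diagonal entry equal to $L^d$. Together with (3), this gives
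$$e^{tL^d}\le Z_L\le q^Ne^{5tN/4}.$$
Let $\rho$ be diagonal, with a uniform label and two independent bits, each equal to $1$ with probability $e^{-4t}$.

For even $L$, use the test $\Theta=\mathbf 1[X_L\ge N/2]$. Lemma 4 with $n=N/4$ gives $\operatorname{Tr}\rho_L\Theta\le2^{N+1}e^{-tN/2}$. Also $\operatorname{Tr}\sigma_L(1-\Theta)\le q^Ne^{tN/2-tL^d}$. Hence
$$\limsup_{L\text{ even}}L^{-d}\log\operatorname{err}(\rho_L,\sigma_L)\le-t/2+\log q.\tag{15}$$

For odd $L$, keep only the term $\xi_0$ in $\operatorname{Tr}\rho_L\sigma_L$. We have $\langle\xi_0|\rho_L|\xi_0\rangle\ge q^{-N}$, and Lemma 6 applies with $g=|T|$. Hence
$$\liminf_{L\text{ odd}}L^{-d}\log\operatorname{Tr}\rho_L\sigma_L\ge-t/4-C_0-2\log q.\tag{16}$$
By the choice of $t$, the right side of (16) exceeds that of (15).

The Fuchs–van de Graaf inequality gives
$$2\operatorname{err}(\rho_L,\sigma_L)=2-\|\rho_L-\sigma_L\|_1\ge\|\sqrt{\rho_L}\sqrt{\sigma_L}\|_1^2\ge\operatorname{Tr}\rho_L\sigma_L .$$
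So neither $L^{-d}\log\operatorname{err}(\rho_L,\sigma_L)$ nor $L^{-d}\log\operatorname{Tr}\rho_L\sigma_L$ converges.

Finally, $\operatorname{Tr}\rho_L\sigma_L$ is the expectation of $\exp\sum_{x\in\Delta_L}\gamma_x(\log\rho)$ in $\sigma_L$. By Varadhan's lemma, an LDP for the one-site observable $\log\rho$ would force $L^{-d}\log\operatorname{Tr}\rho_L\sigma_L$ to converge. So that LDP fails. ∎

## 8. Scope

The observable in Theorem 1 depends on $\omega$ and may have a large, though finite, range. It detects the faces of the box through telescoping terms, which for classical observables have no effect on the exponential scale. The proof does not decide the variant in which the observable is summed around a torus. Nor does it decide the LDP for one-site observables in infinite-volume KMS states at low temperature.
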